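\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\Sy}{\mathcal S}
\newcommand{\Rd}{\mathcal R}
\newcommand{\Ls}{\mathcal L}
\newcommand{\Cs}{\mathcal C}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\esssup}{\operatorname*{esssup}}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\bf Proof}: }{\hfill$\square$\medskip}

\begin{document}

\title{The Order Book of European Options Determines\\ the Bid-Ask Dynamic Pricing Procedure}
\author{Claude}
\date{Autonomous unpublished manuscript}
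\maketitle

\section*{Abstract}
When prices are linear, European options reveal only the one dimensional laws of the underlying, and the prices of exotic options remain undetermined. We prove that illiquidity removes this indeterminacy. We consider time consistent convex pricing procedures satisfying a good deal bound, on a Brownian filtration generated by an elliptic It\^o process. If one coordinate of this process is illiquid, the ask prices at time zero of static portfolios of European options determine the null sets of the model, hence its volatility, and the bid and ask price processes of every claim. The coefficients are unknown and may depend on the whole past, with no continuity or Markov assumption. For a liquid stock with a stochastic volatility factor, the same conclusion follows from the prices of portfolios of puts alone, provided the spread on variance is bounded below. For these procedures, this answers the uniqueness part of Peng's problem of finding a nonlinear pricing mechanism from quoted prices.

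\section*{Introduction}

Jouini and Kallal \cite{JK} extended the fundamental theorem of asset pricing to markets with bid-ask spreads. Bion-Nadal \cite{BN1} introduced time consistent pricing procedures (TCPP), in which the ask price is a convex function of the position, and extended the theorem to them. The practical purpose of that theory is calibration: one observes the order books of standard options and wants to deduce bid and ask prices for the other instruments. Calibration gives bounds on these prices \cite{BN1}, and calibrated procedures exist in the absence of free lunch \cite{BN2}. These results do not say whether the observations can determine the procedure.

For linear prices they cannot. European options give the one dimensional laws of the underlying (Breeden and Litzenberger \cite{BL}). They identify a Markov diffusion (Dupire \cite{Du}), but a path dependent model has the same one dimensional laws as its Markovian projection (Gy\"ongy \cite{Gy}). Models which fit every European option therefore disagree on exotic options.

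For nonlinear prices the question was raised by Peng \cite[Section 3]{Pe}. He models the quotes of a market maker by a backward stochastic differential equation with a Lipschitz driver, on a Brownian filtration generated by the underlying, and states as an open problem the recovery of the driver from prices quoted in the market. Chen \cite{Ch} had proved that the driver is determined by the initial prices of \emph{all} square integrable claims; see \cite{BCHMP} and the recent paper \cite{SFJ} for further results in this direction. Such data already contain the exotic options. The closest result using European options is due to Park, Criens and Park \cite[Remark 3.1]{PCP}. They recover a time homogeneous Markovian sublinear rule from portfolios of puts priced \emph{from every initial state}, and a band of local volatilities from two applications of Dupire's formula. Their setting allows volatility uncertainty in the sense of \cite{ALP}, which a TCPP with one reference probability does not cover.

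In this paper we use prices at one date and in one state, and we make no Markov assumption. The data are the numbers
\[
\Pi_0\big(\varphi_1(X_{t_1})+\dots+\varphi_n(X_{t_n})\big),
\]
where $X$ is the underlying and $\Pi_0$ is the ask price at time zero. Neither the law of $X$ nor the procedure is known. Our main result, Theorem \ref{thmA}, states that these data determine the law of $X$ up to equivalence, and the whole procedure, as soon as one coordinate of $X$ is illiquid. The spread may be arbitrarily small. Theorem \ref{thmB} treats a liquid stock with stochastic volatility, when only options on the stock are quoted.

The proof has three parts. First, a large position in options determines the probability under which an additional claim is priced, so that the order book contains expectations under a family of controlled probabilities. Second, these expectations are analytic in the control. They are therefore also known for controls far beyond the good deal bound. Third, a very large feedback control can send to infinity the paths which miss a given set at a given date, without disturbing the others. An option maturing later then reveals the joint law at several dates. That nonlinearity can make an inverse problem solvable is a known phenomenon for partial differential equations \cite{KLU,ST}. The usual method there is higher order linearization, which requires a smoothness that we do not have.

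Section \ref{sec1} describes the model, Section \ref{sec2} extracts information from the order book, and Section \ref{sec3} proves the calibration theorems.

\section{Bid-Ask Pricing under a Good Deal Bound}\label{sec1}

\subsection{The economic model}

The horizon $T$ is finite and all prices are discounted. Let $X$ be the coordinate process on $\Omega=C([0,T];\R^k)$. We consider probabilities $P$ on $\Omega$ for which the augmented filtration $(\F_t)$ of $X$ is also the augmented filtration of a $d$-dimensional Brownian motion $W$.

A \emph{kernel} is a bounded predictable $\R^d$-valued process $q$. We denote by $Q^q$ the probability with density $\exp(\int_0^Tq\cdot dW-\frac12\int_0^T|q|^2dt)$, and by $E^q$ and $E^q_t$ its expectation and its conditional expectation given $\F_t$. Under $P$ we omit the superscript. The space of predictable processes in $L^2(dt\otimes P)$ is $\mathbb H^2$. Relations between processes hold $dt\otimes P$ almost everywhere, and $C$ is a constant which may change from line to line.

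\begin{definition}
A model is a pair $(P,\Pi)$, where $P$ is as above and $\Pi$ has the following two properties.
\begin{enumerate}
\item It is a TCPP in the sense of \cite{BN1}. Thus the maps $\Pi_\tau:L^\infty(\F_T)\to L^\infty(\F_\tau)$, indexed by stopping times, are monotone, convex and continuous from below, and
\[
\Pi_\tau(0)=0,\qquad \Pi_\tau(\xi+\eta)=\Pi_\tau(\xi)+\eta,\qquad \Pi_\sigma\circ\Pi_\tau=\Pi_\sigma
\]
for $\eta\in L^\infty(\F_\tau)$ and $\sigma\le\tau$.
\item It satisfies a good deal bound: for some constant $\kappa$,
\[
\Pi_t(\xi)\le\overline\Pi_t(\xi):=\esssup_{|q|\le\kappa}E_t^q(\xi).
\]
\end{enumerate}
The ask price of $\xi$ is $\Pi_\tau(\xi)$ and its bid price is $-\Pi_\tau(-\xi)$.
\end{definition}

The second property is a bound on instantaneous Sharpe ratios, as in Cochrane and Sa\'a-Requejo \cite{CS}. The value of $\kappa$ need not be known.

\begin{definition}
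The order book of a model is the restriction of $\Pi_0$ to the finite sums $\sum_j\varphi_j(X_{t_j})$, where $t_j\in[0,T]$ and $\varphi_j\in C_c(\R^k)$.
\end{definition}

If $k=1$, each $\varphi_j$ is a uniform limit of linear combinations of puts on $X$, and also of puts on $e^X$. The order book is then determined by the prices of finite portfolios of puts.

\subsection{Representation by a backward equation}

This subsection collects known facts. We refer to \cite{EPQ} for existence, uniqueness and stability for Lipschitz backward equations.

\begin{proposition}\label{rep}
In any model, $\Pi_t$ extends to a Lipschitz map on $L^2$. There is a predictable driver $g(t,z)$, convex and $\kappa$-Lipschitz in $z\in\R^d$, with $g(t,0)=0$, such that $Y_t=\Pi_t(\xi)$ is given by the unique solution, with $Z\in\mathbb H^2$, of
\begin{equation}\label{bsde}
dY_t=-g(t,Z_t)\,dt+Z_t\cdot dW_t,\qquad Y_T=\xi .
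\end{equation}
For bounded $\xi$ and any stopping time $\tau$, $\Pi_\tau(\xi)=Y_\tau$.
\end{proposition}

\begin{proof}
By convexity, $\Pi_t(\xi+\eta)\le(1-\varepsilon)\Pi_t(\xi/(1-\varepsilon))+\overline\Pi_t(\eta)$. Letting $\varepsilon\to0$ gives
\[
\Pi_t(\xi+\eta)-\Pi_t(\xi)\le\overline\Pi_t(\eta)\le e^{\kappa^2T/2}(E_t\eta^2)^{1/2}.
\]
This provides the extension and the strict monotonicity of $\Pi_0$. Theorem 7.1 of \cite{CHMP} states that a strictly monotone, time consistent, translation invariant expectation on $L^2$ of a Brownian filtration, whose increments are dominated by $\overline\Pi_0$, is given by (\ref{bsde}) with a $\kappa$-Lipschitz driver vanishing at $0$. By \cite{Ji}, such an expectation is convex if and only if its driver is convex.

Monotonicity and translation invariance imply $\Pi_\tau(1_A\xi)=1_A\Pi_\tau(\xi)$ for $A\in\F_\tau$. Hence $\Pi_0(1_A(\Pi_\tau\xi-Y_\tau))=\Pi_0(1_A(\xi-Y_\tau))=0$, and strict monotonicity gives the last assertion.
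\end{proof}

We call $Z$ the \emph{exposure} of $\xi$. Large orders are governed by the increasing limit
\[
h(t,z)=\lim_{\lambda\to\infty}g(t,\lambda z)/\lambda .
\]
It is the support function of a compact convex set $\Cs_t$, which lies in the ball of radius $\kappa$ and contains all the subgradients of $g(t,\cdot)$. If $Z$ is the exposure of $\xi$ and $q$ is a kernel with $q_t\in\partial g(t,Z_t)$, for instance the subgradient of least norm, then Girsanov's theorem gives
\begin{equation}\label{subg}
\Pi_t(\xi')-\Pi_t(\xi)\ge E_t^q(\xi'-\xi)\qquad\text{for all }\xi'\in L^2 .
\end{equation}
With $\xi=0$ we obtain an equivalent probability whose conditional expectations lie between bid and ask. By the fundamental theorem of \cite{BN1}, every model has No Free Lunch.

\begin{lemma}\label{kern}
Let $q^n,q$ be uniformly bounded kernels such that $\int_0^T(q^n-q)\cdot Z\,dt\to0$ in probability for each $Z\in\mathbb H^2$. Then $E^{q^n}\xi\to E^q\xi$ for each $\xi\in L^2$.
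\end{lemma}

\begin{proof}
The linear backward equation gives $\xi=E^q\xi+\int Z\cdot(dW-q\,dt)$ with $Z\in\mathbb H^2$. Thus $E^{q^n}\xi-E^q\xi=E^{q^n}\int(q^n-q)\cdot Z\,dt$. The integral tends to zero in $L^2(P)$ by domination, and the densities are bounded in $L^2(P)$.
\end{proof}

\subsection{Calendar spreads}

The first limit below is a version of the representation of the driver in \cite{BCHMP} and \cite{Ji}. The second is its counterpart for large orders.

\begin{lemma}\label{cal}
Let $dA=\alpha\,dt+\zeta\cdot dW$ with $\alpha,\zeta\in\mathbb H^2$. For almost every $t$, as $\varepsilon\downarrow0$, we have in $L^2$
\begin{align}
\varepsilon^{-1}\,\Pi_t(A_{t+\varepsilon}-A_t)&\to\alpha_t+g(t,\zeta_t),\label{cal1}\\
\Pi_t\big(\varepsilon^{-1}(A_{t+\varepsilon}-A_t)\big)&\to\alpha_t+h(t,\zeta_t).\label{cal2}
\end{align}
\end{lemma}

\begin{proof}
Let $t$ be a Lebesgue point of $E(\alpha^2+|\zeta|^2)$ and of the $L^2$-valued maps $\alpha$, $h(\cdot,\zeta)$ and $g(\cdot,n\zeta)$, $n\ge1$. Let $(Y,Z)$ correspond to the claim $\lambda(A_{t+\varepsilon}-A_t)$, with $\lambda>0$. Then
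\[
\int_t^{t+\varepsilon}(Z-\lambda\zeta)\cdot dW=\int_t^{t+\varepsilon}\big(\lambda\alpha_s+g(s,Z_s)\big)ds-Y_t .
\]
In the norm of $L^2([t,t+\varepsilon]\times\Omega)$ this gives $\|Z-\lambda\zeta\|\le\sqrt\varepsilon\,(\lambda\|\alpha\|+\kappa\|Z\|)$. Hence $\|Z-\lambda\zeta\|\le C\lambda\varepsilon$ for small $\varepsilon$, and
\[
\frac{Y_t}{\lambda\varepsilon}=E_t\Big[\frac1\varepsilon\int_t^{t+\varepsilon}\Big(\alpha_s+\frac{g(s,\lambda\zeta_s)}{\lambda}\Big)ds\Big]+O(\sqrt\varepsilon)\quad\text{in }L^2,
\]
uniformly in $\lambda$. The choice $\lambda=1$ proves (\ref{cal1}). For $\lambda=1/\varepsilon\ge n$ we have $g(s,n\zeta_s)/n\le g(s,\lambda\zeta_s)/\lambda\le h(s,\zeta_s)$. Letting $\varepsilon\to0$ and then $n\to\infty$ proves (\ref{cal2}).
\end{proof}

\section{Information Contained in the Order Book}\label{sec2}

In this section $(P_1,\Pi^1)$ and $(P_2,\Pi^2)$ are two models with the same order book. The probabilities $P_1$ and $P_2$ are not assumed to be equivalent.

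\medskip\noindent{\bf Notation.} Claims, processes and kernels are now \emph{pairs}, with one component in each model. Operations, hypotheses and limits are understood in each model separately. A Borel function of the path defines a pair. We say that a number, such as $\Pi_0(\xi)$ or $E^q\xi$, \emph{agrees} if it has the same value in the two models.

\subsection{Synthetic claims}

Let $\V$ be the space of finite sums $\sum_j\varphi_j(X_{t_j})$ whose terms belong to $L^2(P_1+P_2)$. By density and Proposition \ref{rep}, $\Pi_0$ agrees on $\V$.

\begin{definition}
A pair $\eta$ is synthetic at time $t$, written $\eta\in\Sy_t$, if there are $V_n\in\V$, with maturities at most $t+1/n$, such that $\Pi_t(V_n)\to\eta$ in $L^2$. We denote by $\Sy$ the set of finite sums of synthetic claims with arbitrary dates.
\end{definition}

\begin{lemma}\label{syn}
The set $\Sy_t$ contains the square integrable payoffs $\varphi(X_t)$ and is closed under addition and $L^2$ limits. Moreover $\Pi_0$ agrees on $\Sy$.
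\end{lemma}

\begin{proof}
The assertions on payoffs and limits are immediate. Let $V_n$ be associated with $\eta\in\Sy_t$ and put $t_n=(t+1/n)\wedge T$. For every $\xi\in L^2$ we have $\Pi_{t_n}\xi\to\Pi_t\xi$ in $L^2$, so that
\begin{equation}\label{subst}
\Pi_t(\xi+V_n)=\Pi_t(\Pi_{t_n}\xi+V_n)\to\Pi_t(\xi)+\eta .
\end{equation}
Taking for $\xi$ the portfolios associated with a second element of $\Sy_t$, a diagonal argument gives closure under addition. By (\ref{subst}), we also have $\Pi_0(\xi+V_n)\to\Pi_0(\xi+\eta)$. It follows by induction on $m$ that $\Pi_0(V+\eta_1+\dots+\eta_m)$ agrees for all $V\in\V$ and all synthetic $\eta_1,\dots,\eta_m$.
\end{proof}

\subsection{Probabilities selected by large positions}

\begin{definition}
Let $\Rd_t$ be the closed linear span in $L^2$ of the pairs $\Pi_t(U)$, $U\in\Sy$. A kernel $q$ is matched if $E^q\eta$ agrees for every $t$ and every $\eta\in\Rd_t$.
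\end{definition}

Note that $\Sy_t\subset\Rd_t$. To produce matched kernels we use synthetic claims which resemble a given stochastic integral over a short period. Write $\sd_t(\xi)=(E_t(\xi-E_t\xi)^2)^{1/2}$.

\begin{definition}\label{att}
A pair $\zeta\in\mathbb H^2$ is attainable if there are Borel functions $\rho_\delta\ge0$, with $\int_0^{T-\delta}\rho_\delta\,dt\to0$ as $\delta\to0$, such that for almost every $t\le T-\delta$ some $U\in\Sy_{t+\delta}$ satisfies, in both models,
\[
E\Big[1\wedge\delta^{-1/2}\sd_t\Big(U-\int_t^{t+\delta}\zeta\cdot dW\Big)\Big]\le\rho_\delta(t).
\]
If in addition $h(t,\cdot)$ is differentiable at $\zeta_t$ almost everywhere, the kernel $q_t=\nabla h(t,\zeta_t)$ is called selected.
\end{definition}

\begin{theorem}\label{steer}
Let $q^1,\dots,q^m$ be selected kernels and let $a_1,\dots,a_m$ be real numbers, of arbitrary signs, with sum $1$. Then $q=\sum_ra_rq^r$ is matched.
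\end{theorem}

\begin{proof}
Let $\zeta^r$ be an attainable process selecting $q^r$, and let $\rho_\delta$ be the sum of the corresponding functions. Fix $t>0$ and $U\in\Sy$, and put $\xi=\Pi_t(U)$. It suffices to prove that $E^q\xi$ agrees. In the first two steps the $a_r$ are nonnegative rationals.

\smallskip\noindent\emph{First step: construction of the position.}
By averaging, choose $t_0\in(0,\delta)$ such that the points $t_j=t_0+j\delta$ in $[0,T-\delta]$ avoid the null sets of Definition \ref{att} and satisfy $\delta\sum_j\rho_\delta(t_j)\le\int\rho_\delta$. Let $t_n\le t<t_{n+1}$ and $I_j=(t_j,t_{j+1}]$. Fix a periodic sequence $r(j)$ in which $r$ has frequency $a_r$. On $I_j$ put $\zeta=\zeta^{r(j)}$ and $\bar q=q^{r(j)}$. For $j<n$ let $U_j\in\Sy_{t_{j+1}}$ be given by Definition \ref{att} for $\zeta^{r(j)}$, and set
\[
V=\sum_{j<n}\lambda_jU_j,\qquad \chi_j=\Pi_{t_{j+1}}\Big(\chi+\sum_{j<l<n}\lambda_lU_l\Big),\qquad\chi\in\{0,\xi\}.
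\]
Since $\chi_j$ involves only the $\lambda_l$ with $l>j$, we can choose the integers $\lambda_{n-1},\dots,\lambda_0$ successively so that $\lambda_j\ge1/\delta$ and $\|\chi_j\|_2\le\delta\lambda_j$, for both values of $\chi$ and in both models.

Let $Z$ be the exposure of $V+\chi$. By (\ref{bsde}), the integral $\int_{I_j}Z\cdot dW$ differs from $\lambda_jU_j+\chi_j+\int_{I_j}g(s,Z_s)ds$ by an $\F_{t_j}$-measurable variable. With $\|f\|_j^2=E_{t_j}\int_{I_j}|f|^2ds$, it follows that
\[
\|Z/\lambda_j-\zeta\|_j\le\sd_{t_j}\Big(U_j-\int_{I_j}\zeta\cdot dW\Big)+\frac{\sd_{t_j}(\chi_j)}{\lambda_j}+\kappa\sqrt\delta\,\big(\|Z/\lambda_j-\zeta\|_j+\|\zeta\|_j\big).
\]
For $\kappa\sqrt\delta\le1/2$ the term $\|Z/\lambda_j-\zeta\|_j$ on the right can be absorbed. Since $E_{t_j}\int_{I_j}(1\wedge|f|)ds\le\delta\wedge\sqrt\delta\|f\|_j$, summation gives
\begin{equation}\label{expo}
\sum_{j<n}E\int_{I_j}\big(1\wedge|Z/\lambda_j-\zeta|\big)ds\le2\int\rho_\delta+C\sqrt\delta\longrightarrow0 .
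\end{equation}

\smallskip\noindent\emph{Second step: the price of an additional claim.}
Fix $(s,\omega)$. Suppose that $\lambda\to\infty$, $z_\lambda/\lambda\to z$ and $y_\lambda\in\partial g(s,z_\lambda)$. Then $y_\lambda\in\Cs_s$ and $y_\lambda\cdot z_\lambda\ge g(s,z_\lambda)$, so every cluster point $y$ satisfies $y\cdot z=h(s,z)$. If $h(s,\cdot)$ is differentiable at $z$, this forces $y_\lambda\to\nabla h(s,z)$.

Let $q^{\delta,\chi}$ be a kernel in $\partial g(\cdot,Z)$. By (\ref{expo}) and this observation, applied along almost everywhere convergent subsequences, $q^{\delta,\chi}-\bar q\to0$ in measure on $[0,t]\times\Omega$. The indicator of the union of the $I_j$ with $r(j)=r$ converges weakly* to $a_r$ in $L^\infty[0,t]$. Since $\xi$ is $\F_t$-measurable, Lemma \ref{kern} gives $E^{q^{\delta,\chi}}\xi\to E^q\xi$. By (\ref{subg}),
\[
E^{q^{\delta,0}}\xi\le\Pi_0(V+\xi)-\Pi_0(V)\le E^{q^{\delta,\xi}}\xi .
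\]
As $V$ is $\F_t$-measurable, $\Pi_0(V+\xi)=\Pi_0(V+U)$. Therefore
\[
E^q\xi=\lim_{\delta\to0}\big(\Pi_0(V+U)-\Pi_0(V)\big),
\]
which agrees by Lemma \ref{syn}.

\smallskip\noindent\emph{Third step: analytic continuation.}
Substitute $a_m=1-\sum_{r<m}a_r$. The expression $\exp(\int q\cdot dW-\frac12\int q\cdot q\,dt)$ is entire in $(a_1,\dots,a_{m-1})\in\mathbb C^{m-1}$ and locally bounded in $L^2$. Hence $E^q\xi$ is entire in each model. These two entire functions coincide at the rational points of a simplex with nonempty interior in $\R^{m-1}$, so they coincide everywhere.
\end{proof}

Let $\Ls$ be the smallest set of kernels which contains the linear combinations of differences of selected kernels and is closed under bounded almost everywhere convergence. By the usual monotone class argument it is a linear space.

\begin{corollary}\label{mono}
\begin{enumerate}
\item If $q$ is selected and $p\in\Ls$, then $q+p$ is matched.
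\item Let $N=(N^1,N^2,\dots)$ be a finite or infinite sequence of bounded predictable pairs, and let $q^+,q^-$ be kernels. Assume that $q^-+1_{\{n>0\}}(q^+-q^-)$ is selected for every finite combination $n=c_0+\sum_jc_jN^j$ which is almost everywhere nonzero. Then $\psi(N)(q^+-q^-)\in\Ls$ for every bounded Borel function $\psi$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{steer} and Lemma \ref{kern}. For the second, put $p=q^+-q^-$. The choice $n=-1$ shows that $q^-$ is selected. For any combination $n$, the process $n-c$ is almost everywhere nonzero for all but countably many $c$, and then $1_{\{n>c\}}p\in\Ls$. By uniform approximation, $(\cos n)p$ and $(\sin n)p$ belong to $\Ls$. These trigonometric functions of $N$ span an algebra which generates the product $\sigma$-field, and the functional monotone class theorem concludes.
\end{proof}

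\subsection{From one date to the whole path}

Matched kernels need not satisfy the good deal bound. We now use very large ones to discard paths.

\begin{proposition}\label{eject}
Let $q,p$ be kernels such that $q+\theta(t,X_t)p$ is matched for every bounded Borel function $\theta$. Assume that $dX^j=b^jdt+\Sigma^j\cdot dW$ for $j\le k$. Assume also that there are a constant $c>0$ and an It\^o process $dR=\mu\,dt+\gamma\cdot dW$, with $\mu,\gamma$ bounded, such that
\[
|b^j|+|\Sigma^j|\le C(1+e^{-R}),\qquad\Sigma^j\cdot p\ge0,\qquad\gamma\cdot p\ge c .
\]
If $t>0$, $\eta\in\Rd_t$ and $|\eta|\le Ce^{-R_t}$, then the signed measure $\eta\,dQ^q$ on $\sigma(X_s,\,s\le t)$ is the same in both models.
\end{proposition}

\begin{proof}
Call an $\F_t$-measurable pair $\eta$ \emph{balanced at $t$} if $|\eta|\le Ce^{-R_t}$ for some $C$ and $E^{q+\theta p}\eta$ agrees for every bounded Borel $\theta$. The pair in the statement is balanced. Let $s<t$ and $B=\{y:y_j<x_j\text{ for all }j\}$, where $x_j$ is not an atom of $X^j_s$ in either model. We claim that
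\begin{equation}\label{claim}
\eta\text{ balanced at }t\quad\Longrightarrow\quad1_B(X_s)\,E_s^q\eta\text{ balanced at }s .
\end{equation}

Fix $\theta$ and let $\varepsilon<t-s$. Define $\theta_\varepsilon$ to be $\theta$ on $[0,s]$, $\varepsilon^{-2}1_{B^c}$ on $(s,s+\varepsilon]$, and $0$ afterwards. Let $Q^\varepsilon$, $E^\varepsilon$ and $W^\varepsilon$ be the probability, expectation and Brownian motion associated with the kernel $q+\theta_\varepsilon p$. For $u\ge s$,
\[
R_u=R_s+M_u+\int_s^u\theta_\varepsilon\,\gamma\cdot p\,dr,\qquad M_u=\int_s^u(\mu+\gamma\cdot q)dr+\int_s^u\gamma\cdot dW^\varepsilon .
\]
We have $E_s^\varepsilon e^{-2M_u}\le C$ and $R_u\ge R_s+M_u$. Hence, uniformly in $\varepsilon$,
\begin{equation}\label{mom}
E_s^\varepsilon e^{-2R_u}\le Ce^{-2R_s},\qquad E^\varepsilon_s\eta^2\le Ce^{-2R_s}.
\end{equation}
The same bounds hold under $Q^q$. Similarly $X_u^j\ge X_s^j+M_u^j$, where $M^j$ is defined like $M$ with $(b^j,\Sigma^j)$ in place of $(\mu,\gamma)$. By (\ref{mom}) and Doob's inequality,
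\[
E_s^\varepsilon\sup_{s\le u\le s+\varepsilon}|M_u^j|^2\le C\varepsilon(1+e^{-2R_s}).
\]

On $\{X_s\notin B\}$ we have almost surely $X^j_s>x_j$ for some $j$. With conditional $Q^\varepsilon$-probability tending to one, $X$ therefore stays outside $B$ during $[s,s+\varepsilon]$. When it does, $R_t\ge R_s+M_t+c/\varepsilon$. Using (\ref{mom}) and the Cauchy--Schwarz inequality on the complementary event, we obtain $E_s^\varepsilon\eta\to0$ on $\{X_s\notin B\}$.

Now let $A_\varepsilon$ be the event that $X$ stays in $B$ during $[s,s+\varepsilon]$. On this event the kernels $q+\theta_\varepsilon p$ and $q$ coincide after time $s$, and so do the conditional densities given $\F_s$. Thus
\[
E_s^\varepsilon(\eta1_{A_\varepsilon})=E_s^q(\eta1_{A_\varepsilon}),\qquad Q^\varepsilon(A_\varepsilon|\F_s)=Q^q(A_\varepsilon|\F_s).
\]
As $B$ is open, the last probability tends to one on $\{X_s\in B\}$. By (\ref{mom}), $E_s^\varepsilon\eta\to E_s^q\eta$ on that set.

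On $\F_s$ the probability $Q^\varepsilon$ equals $Q^{q+\theta p}$. Dominated convergence gives $E^\varepsilon\eta\to E^{q+\theta p}(1_B(X_s)E_s^q\eta)$. Since $E^\varepsilon\eta$ agrees, (\ref{claim}) follows.

Apply (\ref{claim}) successively at dates $t>s_n>\dots>s_1$, and then take $\theta=0$. We find that $E^q\big(\eta\prod_l1_{B_l}(X_{s_l})\big)$ agrees for all such orthants $B_l$. These events form a $\pi$-system. By continuity of the paths it generates $\sigma(X_s,\,s\le t)$.
\end{proof}

\section{Calibration to the Order Book}\label{sec3}

\subsection{Options on the state variables}

A model is called \emph{elliptic} if $k=d$ and
\[
dX_t=b_t\,dt+\Sigma_t\,dW_t,
\]
where $b$, $\Sigma$ and $\Sigma^{-1}$ are bounded and predictable. The coordinates may be logarithms of asset prices, volatility indices or other factors. The \emph{hedge} of a claim with exposure $Z$ is $H=(\Sigma^\top)^{-1}Z$. Equation (\ref{bsde}) becomes
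\begin{equation}\label{bsdeX}
dY_t=H_t\cdot dX_t-G(t,H_t)\,dt,\qquad G(t,y)=b_t\cdot y+g(t,\Sigma_t^\top y).
\end{equation}

\begin{definition}
A claim $\xi\in L^2$ is perfectly liquid if $\Pi_0(\lambda\xi)=-\Pi_0(-\lambda\xi)$ for every $\lambda>0$. The coordinate $X^d$ is illiquid if the hedge of every perfectly liquid claim satisfies $H^d=0$.
\end{definition}

For $d=1$ this says that only cash is perfectly liquid. In general it holds whenever every perfectly liquid claim is hedged with the first $d-1$ coordinates. In particular, $\Pi$ may extend the dynamics of $d-1$ reference assets in the sense of \cite{BN1}.

\begin{theorem}\label{thmA}
Let $(P_1,\Pi^1)$ and $(P_2,\Pi^2)$ be elliptic models with the same order book. Assume that $X^d$ is illiquid in the first model. Then $P_1$ and $P_2$ are equivalent, the functions $G$ of the two models coincide, and
\[
\Pi^1_\tau(\xi)=\Pi^2_\tau(\xi)
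\]
for every bounded claim $\xi$ and every stopping time $\tau$.
\end{theorem}

\begin{proof}
For $\ell\in\R^d$ let
\[
w_t(\ell)=h(t,\Sigma_t^\top\ell)+h(t,-\Sigma_t^\top\ell).
\]
This is the spread per unit of time for large positions in $\ell\cdot X$. It is a bounded seminorm in $\ell$, the support function of $D_t=\Sigma_t(\Cs_t-\Cs_t)$. We want to apply Proposition \ref{eject} with $p=\Sigma^{-1}e_d$, where $e_d$ is the last basis vector. The difficulty is that $D_t$ is unknown and may be very thin. We therefore build positions whose sign depends on the spread itself.

\smallskip\noindent\emph{First step: the spread is synthetic.}
Let $\varphi\in C_c^\infty$. Apply (\ref{cal2}) to $\varphi(X)$ and to $-\varphi(X)$, and add the results using Lemma \ref{syn}. The drifts cancel, so $w_t(\nabla\varphi(X_t))\in\Sy_t$ for almost every $t$. Given $\ell$ and a nonnegative $f\in C_c^\infty$, take
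\[
\varphi_{m,j}(x)=\frac{\pi}{2m^2}f(x)\sin(m\,\ell\cdot x+\pi j/m),\qquad1\le j\le m .
\]
Since $\frac{\pi}{2m}\sum_j|\cos(y+\pi j/m)|\to1$ uniformly in $y$, the sum $\sum_jw_t(\nabla\varphi_{m,j}(X_t))$ converges uniformly to $w_t(\ell)f(X_t)$. Let $f$ run through a countable uniformly dense family and take $L^2$ limits. For each $\ell$ we obtain a null set of times outside which
\begin{equation}\label{width}
w_t(\ell)f(X_t)\in\Sy_t\quad\text{for all bounded Borel }f\ge0 .
\end{equation}

A convex function is differentiable almost everywhere. By Fubini's theorem there is therefore a dense sequence $(\ell_j)$ in $\R^d$ such that, in both models, $h(t,\cdot)$ is almost everywhere differentiable at $\pm\Sigma_t^\top\ell_j$. Let $N$ be the sequence formed by the processes $t$, $1+\tanh X^i_t$ for $i\le d$, and $w_t(\ell_j)$ for $j\ge1$.

\smallskip\noindent\emph{Second step: for every finite combination $n=c_0+\sum_jc_jN^j$ and every $\ell$, the process $\zeta=n\,\Sigma^\top\ell$ is attainable.}
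Write $n=n'-n''$, where $n'$ and $n''$ are combinations with nonnegative coefficients. Put $A=\ell\cdot X$ and $\Delta=A_{t+\delta}-A_t$. Let $K\ge2$ and $\Lambda=K^2\sqrt\delta$. For a shift $u$ to be chosen, let $F(y)\in[0,\Lambda)$ be the remainder of $y-u$ modulo $\Lambda$. By (\ref{width}) and Lemma \ref{syn}, for almost every $t$ and every $u$,
\[
U=n'_{t+\delta}F(A_{t+\delta})+n''_{t+\delta}\big(\Lambda-F(A_{t+\delta})\big)\in\Sy_{t+\delta}.
\]
Up to an $\F_t$-measurable term, $U-\int_t^{t+\delta}\zeta\cdot dW=r_1+r_2+r_3$, where
\begin{align*}
r_1&=(n'_{t+\delta}-n'_t)F(A_{t+\delta})+(n''_{t+\delta}-n''_t)\big(\Lambda-F(A_{t+\delta})\big),\\
r_2&=n_t\big(F(A_{t+\delta})-F(A_t)-\Delta\big),\\
r_3&=n_t\int_t^{t+\delta}\ell\cdot b_s\,ds+\int_t^{t+\delta}(n_t-n_s)\Sigma_s^\top\ell\cdot dW_s .
\end{align*}
Let $\varpi(\delta)$ be the supremum, over $0\le r\le\delta$ and the two models, of the norms of $n'_{\cdot+r}-n'$ and $n''_{\cdot+r}-n''$ in $L^2([0,T-r]\times\Omega)$. By continuity of translations, $\varpi(\delta)\to0$. Moreover
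\[
\int_0^{T-\delta}\delta^{-1/2}\big(\|r_1\|_2+\|r_3\|_2\big)dt\le C\big(K^2\varpi(\delta)+\sqrt\delta\big).
\]
Consider the event that $A_t$ is within $K\sqrt\delta$ of $u+\Lambda\mathbb Z$. Its probability, averaged over $u\in[0,\Lambda)$, is $2/K$. For each $t$ choose $u$ so that it is at most $4/K$ in both models. Outside this $\F_t$-measurable event,
\[
|r_2|\le C(\Lambda+|\Delta|)1_{\{|\Delta|>K\sqrt\delta\}}\le C\frac{|\Delta|^3}{K\delta}.
\]
As $E_t\Delta^6\le C\delta^3$, we get $E[1\wedge\delta^{-1/2}\sd_t(r_2)]\le C/K$. The bounds on $r_1$ and $r_3$ do not involve $u$. Thus the inequality of Definition \ref{att} holds with a Borel function $\rho_\delta$ satisfying
\[
\int\rho_\delta\le C\big(K^2\varpi(\delta)+\sqrt\delta+1/K\big).
\]
The choice $K=(\varpi(\delta)+\delta)^{-1/3}$ makes this tend to zero.

\smallskip\noindent\emph{Third step: construction of the feedback.}
Put $q^{j,\pm}=\nabla h(\cdot,\pm\Sigma^\top\ell_j)$ and $p^j=q^{j,+}-q^{j,-}$. If $n\ne0$ almost everywhere, the process $n\Sigma^\top\ell_j$ selects $q^{j,-}+1_{\{n>0\}}p^j$. By Corollary \ref{mono}, $\psi(N)p^j\in\Ls$ for every bounded Borel $\psi$.

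We have $\Sigma_tp^j_t=\nabla w_t(\ell_j)$. This vector is a Borel function of $N_t$, the same in both models, because $w_t$ is determined by its values on a dense set. It belongs to $D_t$ and satisfies $\ell_j\cdot\nabla w_t(\ell_j)=w_t(\ell_j)$. The closed convex hull of these vectors is therefore $D_t$, and they span $\spn D_t$.

Let $\Gamma=\{(t,\omega):e_d\in\spn D_t\}$. Let $\Gamma_m$ be the set where the equation $e_d=\sum_{j\le m}\psi_j\nabla w_t(\ell_j)$ has a solution of norm at most $m$. Take the solution of least norm on $\Gamma_m$, and zero elsewhere. It is a bounded Borel function of $N$, and so is $\theta(t,X_t)$ for any bounded Borel $\theta$. Hence $\theta1_{\Gamma_m}\Sigma^{-1}e_d=\sum_j\theta\psi_jp^j\in\Ls$. Since $\Gamma_m$ increases to $\Gamma$ and $\Sigma^{-1}$ is bounded, we may let $m\to\infty$. With $q=q^{1,+}$ and $p=1_\Gamma\Sigma^{-1}e_d$, Corollary \ref{mono} shows that $q+\theta(t,X_t)p$ is matched for every bounded Borel $\theta$.

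\smallskip\noindent\emph{Fourth step: $\Gamma$ has full measure in both models.}
In the first model, let $H_t$ be the orthogonal projection of $e_d$ on $(\spn D_t)^\perp$, and let $Z=\Sigma^\top H$. Then $h(t,Z_t)+h(t,-Z_t)=0$. The inequalities
\begin{equation}\label{sand}
-h(t,-z)\le-g(t,-z)\le g(t,z)\le h(t,z)
\end{equation}
give $g(t,\lambda Z_t)=\lambda h(t,Z_t)$ for all real $\lambda$. The claim $\xi=\int_0^TZ\cdot dW-\int_0^Th(t,Z_t)dt$ thus has hedge $H$ and satisfies $\Pi_0(\lambda\xi)=0$ for all $\lambda$. Illiquidity gives $|H|^2=H^d=0$, so $\Gamma$ has full measure.

To transfer this to the second model, let $q_\varepsilon=q+1_{(t,t+\varepsilon]}p$ and $U=X^d_{t+\varepsilon}-X^d_t$. Passing from $q$ to $q_\varepsilon$ adds $1_\Gamma$ to the bounded drift of $X^d$ on $(t,t+\varepsilon]$. Also $dQ^{q_\varepsilon}/dQ^q=1+O(\sqrt\varepsilon)$ in $L^2(Q^q)$. Hence
\[
\frac{E^{q_\varepsilon}U-E^qU}{\varepsilon}=\frac1\varepsilon\int_t^{t+\varepsilon}Q^q(e_d\in\spn D_s)\,ds+O(\sqrt\varepsilon).
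\]
The left side agrees. So $Q^q(e_d\in\spn D_t)$ agrees for almost every $t$, and it equals one.

\smallskip\noindent\emph{Fifth step: identification.}
Proposition \ref{eject} now applies with $R=X^d$. Take $\eta=\varphi(X_T)$ with $\varphi\in C_c$, and let $\varphi$ increase to $1$. We find that $Q^q$ is the same probability in both models. In particular $P_1\sim P_2$.

For $\varphi\in C_c^\infty$ and almost every $t$, (\ref{cal1}) shows that
\[
\eta=\tfrac12\operatorname{tr}\big(\Sigma_t\Sigma_t^\top\nabla^2\varphi(X_t)\big)+G(t,\nabla\varphi(X_t))
\]
belongs to $\Rd_t$. It is bounded and vanishes when $X_t$ is outside the support of $\varphi$. By Proposition \ref{eject}, its two components are almost surely equal. Choose $\varphi(x)=y\cdot x$ on a ball of integer radius, with $y$ rational. We conclude that $G(t,\cdot)$ is the same in both models.

Let $\xi$ be bounded and $Y_t=\Pi_t^1(\xi)$. Stochastic integrals are invariant under an equivalent change of probability, so (\ref{bsdeX}) holds in the second model. Thus $Y$ is a bounded solution of (\ref{bsde}) in that model. It\^o's formula for $Y^2$ and localization show that its integrand belongs to $\mathbb H^2$. Proposition \ref{rep} gives $\Pi^2_\tau(\xi)=Y_\tau=\Pi^1_\tau(\xi)$.
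\end{proof}

Since $\Sigma\Sigma^\top$ is the density of the quadratic variation of $X$, the order book determines it as a functional of the path. In the language of backward equations, the theorem contains the following strengthening of Chen's theorem \cite{Ch} for convex drivers.

\begin{corollary}
Let $W$ be a real Brownian motion, and let $g_1,g_2$ be predictable drivers, convex and uniformly Lipschitz in $z$, vanishing at $0$. Assume that $g_1(t,\omega,\cdot)$ is not linear, for almost every $(t,\omega)$. If the two equations (\ref{bsde}) have the same initial value for every terminal condition $\sum_j\varphi_j(W_{t_j})$ with $\varphi_j\in C_c$, then $g_1=g_2$.
\end{corollary}

\begin{proof}
Take $X=W$, so that $G=g$. Illiquidity was used only to show that $\Gamma$ has full measure in the first model. Here this means $w_t(1)>0$, which follows from (\ref{sand}).
\end{proof}

\subsection{Options on a liquid stock with stochastic volatility}

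We now assume that options are written on the stock only. Let $k=1$, $S=e^X$, $d\ge2$, and
\begin{equation}\label{sv}
dS_t=S_t\sqrt{v_t}\,dW^1_t,\qquad d\log v_t=\beta_t\,dt+\nu_t\cdot dW_t ,
\end{equation}
where $\beta$ and $\nu$ are bounded and predictable. The Hull--White model and the lognormal SABR model are of this form, with $d=2$. The variance $v$ has moments of all orders. It is the derivative of the quadratic variation of $X$, so it is given by the same functional of the path in any two such models.

The stock is liquid: $\Pi$ extends its dynamics in the sense of \cite{BN1}. That is, $\Pi_t(nS_\tau)=nS_{t\wedge\tau}$ for all $n\in\mathbb Z$, whenever $S$ is bounded up to $\tau$. By (\ref{bsde}), this gives $g(t,nS_t\sqrt{v_t}e_1)=0$, hence $h(t,\pm e_1)=0$. Therefore the elements of $\Cs_t$ have zero first coordinate, and $g$ and $h$ do not depend on the first coordinate of $z$.

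\begin{definition}
Such a model has illiquid variance if $h(t,\cdot)$ is almost everywhere differentiable at $\pm\nu_t$ and if, for some constant $c>0$,
\begin{equation}\label{U}
h(t,\nu_t)+h(t,-\nu_t)\ge c .
\end{equation}
\end{definition}

By (\ref{cal2}), inequality (\ref{U}) means that the bid-ask spread at time $t$ of the claim $v_{t+\varepsilon}/\varepsilon$ has a limit at least $cv_t$. If $d=2$, it implies that the second coordinate of $\nu$ is bounded away from zero, and differentiability is then automatic. Differentiability also follows from (\ref{U}) in any dimension for good deal pricing, where $\Cs_t$ is a ball of $\{0\}\times\R^{d-1}$.

\begin{theorem}\label{thmB}
Consider two models of the form (\ref{sv}), each with a liquid stock and illiquid variance. Assume that they give the same ask price at time zero to every finite portfolio of puts on $S$.
\begin{enumerate}
\item The probabilities $P_1$ and $P_2$ are equivalent, and all future order books coincide: $\Pi^1_t(V)=\Pi^2_t(V)$ for every $t$ and every $V\in\V$.
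\item If $d=2$ in both models, then $\Pi^1_\tau(\xi)=\Pi^2_\tau(\xi)$ for every bounded claim $\xi$ and every stopping time $\tau$.
\end{enumerate}
\end{theorem}

\begin{proof}
The two models have the same order book, so Section \ref{sec2} applies.

\smallskip\noindent\emph{First step: the variance is synthetic.}
We use the classical replication of variance by calendar spreads \cite{CM}. For $\psi\in C_c^\infty(\R)$ let $f(s)=\int_0^\infty2(K-s)^+K^{-2}\psi(\log K)\,dK$. The functions $f(s)$ and $sf'(s)$ are bounded, and
\[
df(S_t)=v_t\psi(X_t)\,dt+S_tf'(S_t)\sqrt{v_t}\,dW^1_t .
\]
By (\ref{cal2}), $v_t\psi(X_t)\in\Sy_t$ for almost every $t$. A countable dense family and $L^2$ limits give this for all bounded Borel $\psi$, outside a single null set of times.

\smallskip\noindent\emph{Second step: construction of the feedback.}
Let $n(t,x)=c_0+c_1t+c_2\tanh x$ and $A_t=v_t\,n(t,X_t)$. Then $dA=\alpha\,dt+\zeta\cdot dW$, where $\alpha,\zeta\in\mathbb H^2$ and
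\[
\zeta=v\,n\,\nu+v^{3/2}(\partial_xn)\,e_1 .
\]
For almost every $t$ we have $A_{t+\delta}\in\Sy_{t+\delta}$, and
\[
\delta^{-1/2}\sd_t\Big(A_{t+\delta}-\int_t^{t+\delta}\zeta\cdot dW\Big)\le\Big(E_t\int_t^{t+\delta}\alpha^2ds\Big)^{1/2}.
\]
So $\zeta$ is attainable, with $\int\rho_\delta\le C\sqrt\delta$. Put $q^\pm=\nabla h(\cdot,\pm\nu)$. If $n(t,X_t)\ne0$ almost everywhere, $\zeta$ selects $q^-+1_{\{n>0\}}(q^+-q^-)$. Let $q=q^+$ and $p=q^--q^+$. By Corollary \ref{mono}, $q+\theta(t,X_t)p$ is matched for every bounded Borel $\theta$.

We have $-\nu\cdot p=h(\cdot,\nu)+h(\cdot,-\nu)\ge c$ and $e_1\cdot p=0$. As $dX=-\frac12v\,dt+\sqrt v\,dW^1$, Proposition \ref{eject} applies with $R=-\log v$. It covers every $\eta\in\Rd_t$ with $|\eta|\le Cv_t$.

\smallskip\noindent\emph{Third step: proof of 1.}
Take $\eta=v_t$, which is the same positive functional of the path in both models. The two probabilities $Q^q$ coincide on $\sigma(X_s,\,s\le t)$ for almost every $t$, hence on the Borel $\sigma$-field of $\Omega$. Thus $P_1\sim P_2$, and for $t>0$,
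\begin{equation}\label{read}
\text{the two components of any }\eta\in\Rd_t\text{ with }|\eta|\le Cv_t\text{ are equal.}
\end{equation}
Let $U=\sum_j(\varphi_j(X_{t_j})-\varphi_j(X_t))$ with $t_j\ge t$ and $\varphi_j\in C_c^\infty$. By (\ref{subg}), $\Pi_t(U)$ lies between two quantities $E_t^{q'}U$, where $q'$ takes values in $\Cs$. Under such a kernel $W^1$ remains a Brownian motion, and It\^o's formula gives $|E_t^{q'}U|\le CE_t^{q'}\int_t^Tv_s\,ds\le Cv_t$. Hence (\ref{read}) applies to $\Pi_t(U)$. Translation invariance and density extend the equality to $\V$.

\smallskip\noindent\emph{Fourth step: proof of 2.}
For rational $y$, apply (\ref{cal1}) to $A=yv$, along values of $\varepsilon$ for which $t+\varepsilon$ avoids the null set of the first step. For almost every $t$,
\[
\widehat G(t,y):=yv_t\big(\beta_t+\tfrac12|\nu_t|^2\big)+g(t,yv_t\nu_t)\in\Rd_t .
\]
By (\ref{read}), $\widehat G$ is the same in both models. When $d=2$, every exposure can be written $Z=H^1S\sqrt v\,e_1+H^2v\nu$, with both terms bounded by $C|Z|$. As $g$ does not depend on the first coordinate, (\ref{bsde}) becomes
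\[
dY_t=H_t^1\,dS_t+H_t^2\,dv_t-\widehat G(t,H^2_t)\,dt .
\]
This equation is common to the two models, and we conclude as in Theorem \ref{thmA}.
\end{proof}

\subsection{The role of illiquidity and of portfolios}

Let $P$ be the one dimensional Wiener measure. Put $\beta_t=\tanh(X_1)1_{(1,2]}(t)$ and $\widehat\beta_t=E^\beta(\beta_t|X_t)$. These kernels are different. By Gy\"ongy's theorem \cite{Gy} and weak uniqueness for bounded drifts, $X$ has the same one dimensional laws under $Q^\beta$ and $Q^{\widehat\beta}$.

\begin{remark}\rm
Theorem \ref{thmA} can fail if the market is perfectly liquid during a time interval. Take $T=3$ and the drivers $\beta_tz+|z|1_{\{t>2\}}$ and $\widehat\beta_tz+|z|1_{\{t>2\}}$. By the Markov property, the price at time $2$ of a portfolio of European options is, in both models, the same portfolio of European payoffs with maturities at most $2$. The two procedures therefore have the same order book, although they are different.
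\end{remark}

\begin{remark}\rm
Quotes for single options, even in every size, are not sufficient. Take $T=2$ and the drivers $\max(\beta_tz,-2z)$ and $\max(\widehat\beta_tz,-2z)$, which are nowhere linear. Let $\varphi$ be monotone with linear growth. Under each of the kernels $\beta$, $\widehat\beta$ and $-2$, the conditional expectation of $\varphi(X_u)$ is monotone, in the same direction, in the current value of $X$. Its integrand has the corresponding sign. In both models the ask price is therefore $E^\beta\varphi(X_u)=E^{\widehat\beta}\varphi(X_u)$ if $\varphi$ increases, and $E^{-2}\varphi(X_u)$ if it decreases. All bid and ask quotes for a multiple of one call or one put coincide.
\end{remark}

\subsection{Reduction of the bounds with finitely many quotes}

Adding options to the reference family can only tighten the bounds obtained by calibration \cite{BN1}. Within a compact family of procedures, finitely many quotes determine a given price to any accuracy.

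\begin{corollary}
Fix an elliptic law $P$. Let $\mathcal G$ be a family of convex $\kappa$-Lipschitz drivers vanishing at $0$, compact for the convergence of $g(\cdot,z)$ in $\mathbb H^2$ for each $z$. Assume that $X^d$ is illiquid for $g_0\in\mathcal G$. For every bounded claim $\xi$ and $\varepsilon>0$, there are portfolios $V_1,\dots,V_m$ of European options and $\delta>0$ such that, for all $g\in\mathcal G$,
\[
\max_{l\le m}|\Pi^g_0(V_l)-\Pi_0^{g_0}(V_l)|\le\delta\quad\Longrightarrow\quad|\Pi_0^g(\xi)-\Pi_0^{g_0}(\xi)|<\varepsilon .
\]
\end{corollary}

\begin{proof}
Prices depend continuously on the driver \cite{EPQ}. The set of $g$ which violate the conclusion is therefore compact. By Theorem \ref{thmA}, it is covered by the open sets $\{g:|\Pi_0^g(V)-\Pi_0^{g_0}(V)|>\delta\}$, with $V\in\V$ and $\delta>0$. A finite subcover gives the result.
\end{proof}

\section{Conclusion}

With linear prices, the price of a portfolio adds nothing to the prices of its components, and a Markov assumption is needed to single out a calibrated model. In an illiquid market the price of a portfolio records how options with different maturities offset one another. We have proved that, with time consistency, this information determines the volatility as a functional of the path and the bid and ask price processes of all claims. In particular, the order book of an illiquid path dependent procedure cannot be reproduced by a different, Markovian, procedure of the same class.

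As in Dupire's theorem, the data are idealized: we use all strikes and maturities, and positions of arbitrary size. We give no rate of stability. The results do not cover jumps, procedures without a good deal bound, or uncertain volatility. When only options on the stock are quoted and $d>2$, we have identified the null sets and all future order books, but not the prices of all exotic claims.

\end{document}
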